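# A short proof that the lattice of monoid varieties has exactly five cancellable elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gusev and Lee proved that the lattice of monoid varieties has exactly five cancellable elements. We give a short proof that uses nothing beyond Birkhoff's completeness theorem. Necessity follows from four applications of one lemma: a cancellable variety that identifies two words of an "independent" set identifies all of them. Sufficiency is proved by one direct argument.

## 1. Introduction

An element $v$ of a lattice is *cancellable* if $v\vee x=v\vee y$ and $v\wedge x=v\wedge y$ together imply $x=y$. Let $\mathbf T$ be the trivial variety of monoids and $\mathbf{MON}$ the variety of all monoids, and put

$$
\begin{aligned}
\mathbf{SL}&=\operatorname{var}\{x\approx x^2,\ xy\approx yx\},\\
\mathbf C_2&=\operatorname{var}\{x^2\approx x^3,\ xy\approx yx\},\\
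\mathbf D&=\operatorname{var}\{x^2\approx x^3,\ x^2y\approx xyx\approx yx^2\}.
\end{aligned}
$$

Thus $\mathbf T\subset\mathbf{SL}\subset\mathbf C_2\subset\mathbf D$.

**Theorem** (Gusev and Lee [5]). *The cancellable elements of the lattice of all monoid varieties are precisely $\mathbf T$, $\mathbf{SL}$, $\mathbf C_2$, $\mathbf D$ and $\mathbf{MON}$.*

### Previous work

The proof in [5] goes through modular elements of the lattice. Its main ingredients are:

- a proof that proper modular varieties are periodic, using Ježek's description [7] of the modular elements of partition lattices;
- three non-modularity results from [2, 3], and a case analysis of deductions from the identity $y^2xt^2z^2y^2t^2xz^2\approx y^2xt^2z^2xy^2t^2xz^2$;
- the computation of an eleven-element subvariety lattice from earlier results of Jackson and Lee;
- for sufficiency, Gusev's theorems that $\mathbf{SL}$ and $\mathbf C_2$ are costandard [2] and that $\mathbf D$ is modular [3].

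Gusev [4] has since classified all modular elements. That classification uses both Proposition 4.3 and the main theorem of [5], so it does not give an independent proof. I know of no other proof.

### What is new

The contribution is a self-contained proof of the full theorem that needs none of the ingredients above. The criterion in Lemma 1 and the five explicit words in Proposition 2 lead directly from an arbitrary nontrivial identity to $x^2\approx x^3$. Non-periodic varieties, completely regular varieties and varieties containing groups need no separate treatment. The same criterion then gives the other identities of $\mathbf D$ in a few lines. We do not reprove the additional results of [5] on modularity.

Several ideas have precedents.

- Testing special elements on sets of mutually incomparable words goes back to Ježek [7]; see [9] for cancellable semigroup varieties.
- The variety $\mathbf Z$ in Lemma 1 is the one generated by a Rees quotient monoid of Perkins [8]; see [6, Lemma 3.3]. Gusev [4] intersects such varieties with a variety defined by one identity to disprove modularity.
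- Square-free words that acquire squares when a letter is erased are used in [2, Lemma 3.2].
- Case (ii) of the sufficiency proof adapts an argument from [2, 3].

### Conventions

Words are elements of the free monoid on a countably infinite alphabet, and $1$ is the empty word. A *substitution* is an endomorphism of this monoid, so it may erase letters. A word is *square-free* if it has no factor $gg$ with $g\ne1$.

The identities of a join of varieties are their common identities. A meet is defined by the union of their identities. By Birkhoff's completeness theorem [1, §II.14], an identity holds in $\operatorname{var}\Sigma$ if and only if its two sides are connected by a chain of steps

$$e\,\varphi(a)\,f\ \longrightarrow\ e\,\varphi(b)\,f,$$

where $e,f$ are words, $\varphi$ is a substitution, and $a\approx b$ or $b\approx a$ belongs to $\Sigma$.

A word $u$ is an *isoterm* for a variety if the variety satisfies no identity $u\approx v$ with $v\ne u$. By Birkhoff's theorem, a word that is an isoterm for every member of a family of varieties is an isoterm for their intersection.

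## 2. An all-or-nothing lemma

Call a set $A$ of words *independent* if, whenever $a,b,c\in A$ and $c=e\varphi(a)f$ for some words $e,f$ and some substitution $\varphi$,

$$\text{either}\quad \varphi(a)=\varphi(b),\qquad\text{or}\quad c=a\ \text{ and }\ e\varphi(b)f=b.$$

In other words, the only change that the identity $a\approx b$ can make to a word of $A$ is to interchange $a$ and $b$.

**Lemma 1.** *Let $\mathbf V$ be cancellable and let $A$ be independent. If $\mathbf V$ satisfies $u\approx v$ for two distinct words $u,v\in A$, then it satisfies $u\approx w$ for every $w\in A$.*

*Proof.* Suppose that $\mathbf V$ violates $u\approx w$, and hence also $v\approx w$. Let $\mathbf Z$ be the least variety for which $u,v,w$ are isoterms, that is, the intersection of all such varieties. Put

$$\mathbf X=\mathbf Z\wedge\operatorname{var}\{u\approx w\},\qquad \mathbf Y=\mathbf Z\wedge\operatorname{var}\{v\approx w\}.$$

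Since $\mathbf V$ satisfies $u\approx v$, we have $\mathbf V\wedge\mathbf X=\mathbf V\wedge\mathbf Y$.

The identities of $\mathbf Z$ change none of $u,v,w$. By independence, the only change that $u\approx w$ can make to these words is to interchange $u$ and $w$. So $\{u,w\}$ and $\{v\}$ are equivalence classes of words modulo the identities of $\mathbf X$. As $\mathbf V$ violates $u\approx w$, all three words are isoterms for $\mathbf V\vee\mathbf X$. Thus $\mathbf X\subseteq\mathbf Z\subseteq\mathbf V\vee\mathbf X$, which gives $\mathbf V\vee\mathbf X=\mathbf V\vee\mathbf Z$. By symmetry, $\mathbf V\vee\mathbf Y=\mathbf V\vee\mathbf Z$.

Cancellability now gives $\mathbf X=\mathbf Y$. But $v$ is an isoterm for $\mathbf X$ and not for $\mathbf Y$, a contradiction. ∎

## 3. Proper cancellable varieties lie in $\mathbf D$

Throughout this section, $\mathbf V\ne\mathbf{MON}$ is a cancellable variety.

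**Proposition 2.** *$\mathbf V$ satisfies $x^2\approx x^3$.*

*Proof.* We apply Lemma 1 twice: first to obtain an identity between square-free words, and then to insert a third occurrence of a letter into one of them.

**The five words.** The variety $\mathbf V$ satisfies some identity $g\approx h$ with $g\ne h$. If $t$ is a new letter, then $gth\approx htg$ is a nontrivial identity of $\mathbf V$ in which each letter occurs equally often on the two sides. Number its letters $1,2,\dots$ and replace the $i$th letter by $x^iy^i$. This encoding is injective. So we obtain a nontrivial identity $s_1\approx s_2$ of $\mathbf V$, each side of which consists of $n$ letters $x$ and $n$ letters $y$, for some $n\ge 3$.

Put $k=2n-2$, take new letters $z,t_1,\dots,t_k$, and define

$$
\begin{aligned}
p&=xyx\,z\,yxy\,z,\\
q&=t_1x\;t_2y\;t_3x\;t_4y\cdots t_{k-1}x\;t_ky,\\
r&=t_1xy\;t_2xy\cdots t_kxy.
\end{aligned}
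$$

Our five words are

$$u_1=p\,s_1\,q,\qquad u_2=p\,s_2\,q,\qquad w_1=p\,xy\,r,\qquad w_2=p\,yx\,r,\qquad w_3=p\,xzy\,r.$$

Each of them has the following properties.

- **(a)** It begins with $p$ and ends with $y$.
- **(b)** Each of $x,y$ occurs exactly $N=2n+2$ times. Erasing $x$ and $y$ leaves $z^2t_1\cdots t_k$, except in $w_3$, where it leaves $z^3t_1\cdots t_k$.
- **(c)** Of any two adjacent letters, at least one is $x$ or $y$.

Moreover, $w_1,w_2,w_3$ are square-free. Indeed, a square factor cannot contain any $t_i$, and the words

$$xy,\qquad xyxzyxyzxy,\qquad xyxzyxyzyx,\qquad xyxzyxyzxzy$$

are square-free by inspection.

**Claim.** *Let $a,c$ be among the five words, and let $c=e\varphi(a)f$ with $\varphi(xy)\ne1$. Then $e=f=1$, and $\varphi$ fixes $x,y,z,t_1,\dots,t_k$.*

Each occurrence of a letter in $\varphi(xy)$ produces $N$ occurrences of that letter in $c$. By (b), and since $N>3$, the letter must be $x$ or $y$, and these are all of its occurrences in $c$. In particular, $\varphi(xy)\in\{x,y,xy,yx\}$.

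Suppose that one of $\varphi(x),\varphi(y)$ is empty. Call the other one $d$, and let $\ell$ be a letter of $d$. The $j$th occurrence of $\ell$ in $c$ lies in the $j$th of the $N$ copies of $d$ in $\varphi(a)$. If $\varphi(y)=1$, the factor $xyx$ of $p$ makes the first and second copies adjacent. If $\varphi(x)=1$, the factor $yxy$ makes the second and third copies adjacent. In both cases, the second $\ell$ of $c$ lies in a square $dd$ that does not contain $z$. But $c$ begins with

$$xy\underline{x}\;z\;\underline{y}xy\;z,$$

where the second $x$ and the second $y$ are underlined. So $dd$ is a factor of $xyx$ or of $yxy$, which is impossible.

Hence $\{\varphi(x),\varphi(y)\}=\{x,y\}$, and none of $e$, $f$, $\varphi(z)$, $\varphi(t_i)$ contains $x$ or $y$. Property (a) now gives, in turn, $e=f=1$, $\varphi(x)=x$, $\varphi(y)=y$ and $\varphi(z)=z$. By (c), each $\varphi(t_i)$ has length at most one. These $k$ words must supply the letters $t_1,\dots,t_k$ of $c$ in order, so $\varphi(t_i)=t_i$ for all $i$. This proves the Claim.

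**Two independent sets.** We check that

$$A=\{u_1,u_2,w_1,w_2\}\qquad\text{and}\qquad B=\{w_1,w_2,w_3\}$$

are independent. Let $a,b,c$ belong to one of these sets, with $c=e\varphi(a)f$. The Claim settles the case $\varphi(xy)\ne1$, so let $\varphi(xy)=1$.

- In $A$, property (b) gives $\varphi(a)=\varphi(z^2t_1\cdots t_k)=\varphi(b)$.
- In $B$, property (b) shows that $\varphi(z)^2$ is a factor of the square-free word $c$. Hence $\varphi(z)=1$, and $\varphi(a)=\varphi(t_1\cdots t_k)=\varphi(b)$.

**Conclusion.** The variety $\mathbf V$ satisfies the nontrivial identity $u_1\approx u_2$. By Lemma 1 applied to $A$, it satisfies $w_1\approx w_2$. By Lemma 1 applied to $B$, it then satisfies $w_1\approx w_3$. Erasing all letters except $z$ gives $z^2\approx z^3$. ∎

**Proposition 3.** $\mathbf V\subseteq\mathbf D$.

*Proof.* For $m\ge2$, the set

$$A_m=\{x^iyx^{m-i}: 0\le i\le m\}$$

is independent. To see this, let $a,b,c\in A_m$ and $c=e\varphi(a)f$. If $\varphi$ erases $x$ or $y$, then $\varphi(a)=\varphi(b)$. Otherwise, comparing lengths shows that $e=f=1$ and that $\varphi(x),\varphi(y)$ are letters. Only $x$ is repeated in $c$, so $\varphi(x)=x$, and then $\varphi(y)=y$.

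By Proposition 2, $\mathbf V$ satisfies $x^2yx^3\approx x^3yx^2$. Lemma 1 applied to $A_5$ gives $x^5y\approx yx^5$, and therefore $x^2y\approx yx^2$. Lemma 1 applied to $A_2$ now gives $x^2y\approx xyx$. So $\mathbf V$ satisfies all the defining identities of $\mathbf D$. ∎

## 4. Completion of the proof

A letter is *simple* in a word if it occurs there exactly once. We recall the standard descriptions of the identities of $\mathbf{SL}$, $\mathbf C_2$ and $\mathbf D$. An identity holds

- in $\mathbf{SL}$ if and only if its sides contain the same letters;
- in $\mathbf C_2$ if and only if, in addition, they have the same simple letters;
- in $\mathbf D$ if and only if, in addition to both conditions, the simple letters occur in the same order.

Indeed, in each case an application of a defining identity preserves the stated data. Conversely, the defining identities reduce any word to a form determined by these data. For $\mathbf{SL}$ and $\mathbf C_2$, sort the letters alphabetically and reduce the exponents. For $\mathbf D$, gather the occurrences of each repeated letter into a square, and move these squares to the front in alphabetical order.

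The following consequence is well known.

**Lemma 4.** *Let $\mathbf X$ be a monoid variety.*

- (i) *If $\mathbf{SL}\nsubseteq\mathbf X$, then $\mathbf X$ satisfies $x^m\approx1$ for some $m\ge1$.*
- (ii) *If $\mathbf{SL}\subseteq\mathbf X$ and $\mathbf C_2\nsubseteq\mathbf X$, then $\mathbf X$ satisfies $x^{m+1}\approx x$ for some $m\ge1$.*
- (iii) *If $\mathbf C_2\subseteq\mathbf X$ and $\mathbf D\nsubseteq\mathbf X$, then $\mathbf X$ satisfies $xy\approx yx$.*

*Proof.* Take an identity of $\mathbf X$ that fails in $\mathbf{SL}$, $\mathbf C_2$ or $\mathbf D$, respectively. In (i), some letter occurs on one side only. In (ii), some letter is simple on one side and repeated on the other. In (iii), two letters are simple on both sides but occur in opposite orders. In each case, erase all other letters. ∎

### Necessity

By Proposition 3, it remains to list the proper subvarieties $\mathbf X$ of $\mathbf D$. Each falls under one case of Lemma 4.

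- In case (i), $\mathbf X$ satisfies $x\approx x^{2m+1}\approx x^{2m}\approx1$, so $\mathbf X=\mathbf T$.
- In case (ii), it satisfies $x\approx x^{m+1}\approx x^2$ and $xy\approx x^2y\approx yx^2\approx yx$, so $\mathbf X=\mathbf{SL}$.
- In case (iii), it is commutative, so $\mathbf X=\mathbf C_2$.

### Sufficiency

The top element $\mathbf{MON}$ is clearly cancellable. Let $\mathbf V\in\{\mathbf T,\mathbf{SL},\mathbf C_2,\mathbf D\}$, and suppose that

$$\mathbf V\vee\mathbf X=\mathbf V\vee\mathbf Y,\qquad \mathbf V\wedge\mathbf X=\mathbf V\wedge\mathbf Y.$$

By the second equality, $\mathbf X$ and $\mathbf Y$ contain the same subvarieties of $\mathbf V$. If they contain $\mathbf V$ itself, the first equality reads $\mathbf X=\mathbf Y$. Otherwise they fall under the same case of Lemma 4. In cases (i) and (ii), we may use the same $m$ for both by passing to a common multiple.

Let $u\approx v$ be any identity of $\mathbf X$. According to the case, define $u'$ and $v'$ as follows:

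- (i) $u'=u(uv)^{2m}$ and $v'=v(uv)^{2m}$;
- (ii) $u'=u^{m+1}$ and $v'=v^{m+1}$;
- (iii) $u'$ and $v'$ are obtained from $u$ and $v$ by sorting the letters alphabetically.

By Lemma 4, both $\mathbf X$ and $\mathbf Y$ satisfy $u\approx u'$ and $v\approx v'$. In particular, $u'\approx v'$ holds in $\mathbf X$.

This identity also holds in $\mathbf D$. In cases (i) and (ii), its sides have no simple letters and contain the same letters; in (ii) the latter follows from $\mathbf{SL}\subseteq\mathbf X$. In case (iii), its sides have the same letters and the same simple letters because $\mathbf C_2\subseteq\mathbf X$, and both sides are sorted.

Since $\mathbf Y\subseteq\mathbf V\vee\mathbf X\subseteq\mathbf D\vee\mathbf X$, the variety $\mathbf Y$ satisfies $u'\approx v'$, and hence $u\approx v$. Thus $\mathbf Y\subseteq\mathbf X$. By symmetry, $\mathbf X=\mathbf Y$. So $\mathbf V$ is cancellable, and the Theorem is proved. ∎
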